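# Minimax Scatter and Precision Matrix Estimation under Elliptical Factor Models with No Moments and Factors of Any Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider high-dimensional scatter matrix estimation from elliptical data. The estimator of Ding and Zheng (2024) has entrywise error $\sqrt{(\log p)/p}+\sqrt{(\log p)/n}$, given pervasive factors and $2+\varepsilon$ moments. We construct a ridge self-normalized (RSN) estimator that obeys the deviation bounds of a Gaussian sample covariance matrix, with no moment condition, factor structure or sparsity. Its entrywise error is the optimal $\sqrt{(\log p)/n}$. Under conditional sparsity, we then obtain the minimax rates for the precision matrix and for the relative Frobenius loss, for weak as well as pervasive factors. These rates improve on those of POET even for Gaussian data.

## 1 Introduction

### 1.1 Scatter Matrix Estimation for Heavy-tailed Distributions

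Heavy tails slow down covariance estimation. With $2+\varepsilon$ moments, $\varepsilon<2$, the entrywise rate in Avella-Medina et al. (2018) is $((\log p)/n)^{\varepsilon/(2+\varepsilon)}$. More is possible under the elliptical model
$$
y_t=\mu+\sqrt p\,\xi_t\,\Sigma_0^{1/2}u_t,\qquad t=1,\dots,n. \tag{1.1}
$$
Here the $u_t$ are i.i.d. uniform on the unit sphere of $\mathbb R^p$, $p\ge2$, and the scatter matrix $\Sigma_0=(\sigma_{ij})$ has trace $p$. The tails come from the scalars $\xi_t$ alone. When the covariance matrix exists, it is $\Sigma=E(\xi_t^2)\Sigma_0$.

The estimator of Tyler (1987) does not depend on $(\xi_t)$. Lau and Ramachandran (2025) prove that it has the Gaussian relative spectral error when $n\gtrsim p$. Goes et al. (2020) threshold a regularized version for sparse matrices with bounded spectrum. Neither result covers $p>n$ with diverging eigenvalues.

### 1.2 Elliptical Factor Models

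In a factor model, $\Sigma_0=L+S$, where $L$ has rank $K$ and the rows of $S$ satisfy $\sum_j|S_{ij}|^q\le s$. Let $\lambda$ be the smallest nonzero eigenvalue of $L$. The factors are called pervasive if $\lambda\asymp p$. The standard estimator is POET (Fan et al., 2013), which Fan et al. (2018) extend to elliptical data with four moments. Put
$$
\tau_0=\sqrt{(\log p)/n},\qquad \omega_n=\tau_0+\sqrt{(\log p)/p}.
$$
Ding and Zheng (2024) normalize each observation by the length of its estimated idiosyncratic part. Their main theorem gives the rate $\omega_n$ for the entries and the leading eigenvalues of $\Sigma_0$, and $\omega_n/\sqrt p$ for the entries of its leading eigenvectors. They assume pervasive factors, $2+\varepsilon$ moments, $\xi_t\ge c>0$, $(\log p)^{2+c'}=o(n)$ and $\log n=O(\log p)$.

Three later papers are closest to ours.

- Xu, Ma, Wang and Feng (2025) use spatial signs and a Tyler update. For $n\le p$ they state the corresponding rates with $\tau_0$ in place of $\omega_n$. They need no upper moments, but assume pervasive factors and sub-Gaussian inverse radii. Their relative Frobenius bound keeps the term $\sqrt p\,\tau_0^2$ of POET.
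- Xu, Wen and Feng (2026) derive root-$n$ limit laws for the leading eigenpairs from a cross-fitted Tyler update. They assume pervasive factors, inverse moment conditions, and a preliminary precision matrix with error $o_p(n^{-1/4})$.
- Cen, Yan and Cho (2026) allow weak factors without moments. They estimate the loading space, but not the scatter or precision matrix.

### 1.3 Our Contributions

The results above leave the following question open.

*What are the optimal rates for the scatter matrix and its inverse when nothing is assumed about the tails of $\xi_t$ and the factors need not be pervasive?*

Our answer is summarized below, at a fixed confidence level. The last two rows require $s\tau_0^{-q}\le cp$.

| Loss | Ding and Zheng (2024), $\lambda\asymp p$ | This paper |
|---|---|---|
| Entries of $\Sigma_0$ | $\omega_n$ | $\tau_0$ |
| Pervasive eigenvalues, relative error | $\omega_n$ | $n^{-1/2}$ |
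| Entries of their eigenvectors | $\omega_n/\sqrt p$ | $\tau_0/\sqrt p$ |
| $\Sigma_0^{-1}$, spectral norm | $s\omega_n^{1-q}$ | $s\tau_0^{1-q}+\min\{1,\sqrt{p/(n(1\vee\lambda))}\}$ |
| $\Sigma_0$, relative Frobenius norm | $\sqrt p\,\omega_n^2+s\omega_n^{1-q}$ | $\sqrt s\,\tau_0^{1-q/2}$ |

First, we show that one self-normalization with a suitable ridge turns the data into sub-Gaussian vectors whose covariance is nearly proportional to $\Sigma_0$ in every direction. This needs only a lower bound on the smallest eigenvalue. It gives Theorem 1, from which the first three rows follow.

Next, we replace the single principal component step of POET by an iteration, followed by a shrinkage step. This removes the terms involving $p^{-1/2}$ and $\sqrt p\,\tau_0^2$, and it works for factors of any strength. To our knowledge, the last two rows are new in this generality even for Gaussian data.

Finally, we prove matching lower bounds for all five rows. The last two are matched when $s\tau_0^{-q}\le p^{1/2-b}$ for some $b>0$. We also show that the additional error $n^{-\varepsilon/(2+\varepsilon)}$ in estimating the covariance matrix is unavoidable.

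Section 2 contains the estimators and the results, Section 3 concludes, and Section 4 gives the proofs. The lemmas are proved in the Supplementary Material.

We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the spectral, Frobenius and entrywise norms. The largest $\ell_1$ and $\ell_2$ norms of a row of $A$ are $\|A\|_\infty$ and $\|A\|_{2,\infty}$. The relative Frobenius norm is $\|A\|_\Sigma=p^{-1/2}\|\Sigma^{-1/2}A\Sigma^{-1/2}\|_F$. Eigenvalues $\lambda_k(\cdot)$ and singular values $\sigma_k(\cdot)$ are in decreasing order. We put $r(V)=\operatorname{tr}V/\|V\|_2$, $\varphi(u)=\sqrt u+u$ and $0^0=0$. The sub-Gaussian norm is $\|\cdot\|_{\psi_2}$. Unless stated otherwise, $c,C>0$ depend only on the constant $\kappa\ge1$ introduced below.

## 2 Main Results

### 2.1 Settings and Assumptions

The data follow (1.1).

**Assumption 1.** The sequence $(\xi_t)$ is independent of $(u_t)$, and $\xi_t>0$ almost surely.

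The $\xi_t$ may be dependent and nonstationary, and may have no moments of any positive or negative order.

**Assumption 2.** $\lambda_p(\Sigma_0)\ge1/\kappa$.

The next assumption implies Assumption 2. It is not used in Theorems 1 and 2.

**Assumption 3.** $\Sigma_0=L+S$, where:

(a) $L\succeq0$ has rank $K$, and an orthonormal basis $U\in\mathbb R^{p\times K}$ of its range satisfies $\|U\|_{2,\infty}^2\le\kappa/p$;

(b) $\kappa^{-1}I\preceq S\preceq\kappa I$, and $\max_i\sum_j|S_{ij}|^q\le s$ for some $q\in[0,1)$.

Part (a) gives $K\le\kappa$ and, since $\|L\|_2\le p$, also $\|L\|_{\max}\le\kappa$. There is no condition on $\lambda=\lambda_K(L)$, and the factors may have very different strengths. Part (b) is the usual POET condition. In the setting of Ding and Zheng (2024), part (a) holds automatically, because $\lambda\|U^Te_i\|_2^2\le L_{ii}\le C$ and $\lambda\asymp p$. Like them, we treat $K$ as known.

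### 2.2 Ridge Self-Normalized Estimator of the Scatter Matrix

Fix a confidence parameter $x\ge1$, and put
$$
m=\lfloor n/4\rfloor,\qquad \zeta=\sqrt{\frac xn},\qquad \tau=\sqrt{\frac{\log p+x}{n}},\qquad \gamma=\frac{p+x}{n}.
$$

**Step I. Remove $\mu$**

Following Dümbgen (1998) and Goes et al. (2020), form the differences $d_t=y_{2t}-y_{2t-1}$, $t=1,\dots,2m$.

**Step II. Construct a rough estimator $\widetilde\Sigma$**

From the first $m$ differences, compute
$$
\hat a_i=\exp\Big(\frac1m\sum_{t\le m}\log|d_{ti}|\Big),\qquad 
\hat r_{ij}=\sin\Big(\frac{\pi}{2m}\sum_{t\le m}\operatorname{sgn}(d_{ti}d_{tj})\Big),\qquad
\widetilde\Sigma_{ij}=\frac{p\,\hat a_i\hat a_j\hat r_{ij}}{\sum_l\hat a_l^2}. \tag{2.1}
$$
Both ingredients are classical: the quadrant correlation (Blomqvist, 1950) and the geometric mean as a scale (Gonzalez et al., 2006). The radii enter every $\hat a_i$ through one common factor, which cancels in $\widetilde\Sigma$.

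**Step III. Construct the RSN pilot estimator $\widehat\Sigma_0$**

Let $\widetilde\Sigma_+$ be $\widetilde\Sigma$ with its negative eigenvalues set to zero. Define
$$
A=(\widetilde\Sigma_++p\zeta I)^{-1},\qquad X_t=\frac{d_t}{\sqrt{d_t^TAd_t}},\qquad
\widehat\Sigma_0=\frac{p\sum_{t=m+1}^{2m}X_tX_t^T}{\sum_{t=m+1}^{2m}\|X_t\|_2^2}. \tag{2.2}
$$
This is one Tyler update. Ding and Zheng (2024) use a projection in place of $A$, while Xu et al. (2025, 2026) use a consistent precision matrix estimator. Ridge versions of Tyler's iteration appear in Sun et al. (2014). The point here is the size $p\zeta$ of the ridge, at which $A$ need not be close to $\Sigma_0^{-1}$.

**Step IV. Separate the idiosyncratic component**

Let $\mathcal T_\eta$ keep the entries of a matrix that exceed $\eta$ in absolute value and set the others to zero. Let $\mathcal H_\theta$ keep the eigenvalues of a symmetric matrix that exceed $\theta$ and set the others to zero. Choose $\omega\in(0,1]$, and put
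$$
J=\lceil\log_2(2\kappa/\omega)\rceil,\qquad \eta_j=2^{J-j}\omega,\qquad \theta_j=\frac{p\eta_j}{36\kappa}.
$$
Starting from $L_0=0$, compute for $j=0,\dots,J$
$$
S_j=\mathcal T_{2\eta_j}(\widehat\Sigma_0-L_j),\qquad L_{j+1}=\mathcal H_{\theta_j}(\widehat\Sigma_0-S_j). \tag{2.3}
$$
Let $\widehat S$ be $S_J$ with its eigenvalues clipped to $[1/(2\kappa),2\kappa]$. Alternating with decreasing thresholds is an idea from robust principal component analysis (Netrapalli et al., 2014). Zhang et al. (2022) use a related iteration for diagonal $S$.

**Step V. Estimate $\Sigma_0$ and $\Sigma$**

Let $\widehat L$ keep the positive parts of the $K$ largest eigenvalues of $\widehat\Sigma_0-\widehat S$ and discard the rest. Let $\widehat U$ hold the corresponding $K$ eigenvectors. Define
$$
\widehat\Sigma_0^\rho=\widehat S+\rho\widehat L,\qquad \frac1{1+\gamma}\le\rho\le1. \tag{2.4}
$$
The factor $1/(1+p/n)$ is familiar from optimal shrinkage in spiked models (Donoho et al., 2018). Wang and Fan (2017) use a different, additive correction in POET.

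To estimate $\Sigma$, form $\lceil8x\rceil$ disjoint blocks, of equal and maximal size, from the numbers $\|d_t\|_2^2/(2p)$. Let $\hat v$ be the median of the block means, and put $\widehat\Sigma^\rho=\hat v\,\widehat\Sigma_0^\rho$.

| Algorithm | Ridge Self-Normalization (RSN) |
|---|---|
| Input | $(y_t)_{t\le n}$ and $x$; for Steps IV–V, also $\kappa,\omega,K,\rho$ |
| Output | $\widehat\Sigma_0$, $\widehat S$, $\widehat\Sigma_0^\rho$, $\widehat\Sigma^\rho$ |
| Steps I–II | Form the differences and obtain $\widetilde\Sigma$ from (2.1). |
| Step III | Obtain $\widehat\Sigma_0$ from (2.2). |
| Step IV | Run (2.3) and clip to obtain $\widehat S$. |
| Step V | Obtain $\widehat\Sigma_0^\rho$ from (2.4) and multiply by $\hat v$. |

### 2.3 Theoretical Properties

#### 2.3.1 Convergence Rates of the RSN Pilot Estimator

The first proposition controls the rough estimator. Its bound has no logarithmic factor.

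**Proposition 1.** *Under Assumptions 1 and 2, if $x\le cn$, the event $\mathcal E_1=\{\|\widetilde\Sigma-\Sigma_0\|_F\le Cp\zeta\}$ has probability at least $1-2e^{-x}$.*

This crude accuracy is enough for the normalization to succeed.

**Proposition 2.** *Under the same conditions, condition on $d_t/\|d_t\|_2$, $t\le m$, and suppose that $\mathcal E_1$ holds. There is a number $a>0$ such that the vectors $w_t=a\Sigma_0^{-1/2}X_t$, $m<t\le2m$, are i.i.d. and symmetric, with*
$$
\sup_{\|v\|_2=1}\|v^Tw_t\|_{\psi_2}\le C,\qquad \|E(w_tw_t^T)-I\|_2\le C\zeta .
$$

**Theorem 1.** *Under Assumptions 1 and 2, if $x\le cn$, there is an event $\mathcal E$ of probability at least $1-4e^{-x}$ with the following property. For every nonrandom matrix $G\neq0$ with $p$ columns and every $x'\ge x$, writing $V=G\Sigma_0G^T$,*
$$
P\left(\mathcal E\cap\Big\{\|G(\widehat\Sigma_0-\Sigma_0)G^T\|_2>C\|V\|_2\,\varphi\Big(\frac{r(V)+x'}{n}\Big)\Big\}\right)\le e^{-x'}. \tag{2.5}
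$$

This is the bound that Koltchinskii and Lounici (2017) prove for the sample covariance matrix of Gaussian data. It places no restriction on $p$. The choice $G=I$ gives a spectral bound in terms of the effective rank, and $G=\Sigma_0^{-1/2}$ gives the relative spectral error $\varphi(\gamma)$.

The next theorem strengthens Theorem 1 of Ding and Zheng (2024). Let $\phi_k$ and $\hat\phi_k$ be the $k$th unit eigenvectors of $\Sigma_0$ and $\widehat\Sigma_0$, with $\hat\phi_k^T\phi_k\ge0$.

**Theorem 2.** *Under Assumptions 1 and 2, if $\log p+x\le cn$, the following hold with probability at least $1-6e^{-x}$.*

*(i) $|(\widehat\Sigma_0)_{ij}-\sigma_{ij}|\le C\sqrt{\sigma_{ii}\sigma_{jj}}\,\tau$ for all $i,j$.*

*(ii) If $\lambda_K(\Sigma_0)\ge p/\kappa$, then $\max_{k\le K}|\lambda_k(\widehat\Sigma_0)/\lambda_k(\Sigma_0)-1|\le C\zeta$.*

*(iii) If $\max_i\sigma_{ii}\le\kappa$ and $\lambda_k(\Sigma_0)-\lambda_{k+1}(\Sigma_0)\ge p/\kappa$ for all $k\le K$, then $\max_{k\le K}\|\hat\phi_k-\phi_k\|_{\max}\le C\tau/\sqrt p$.*

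The gap condition in (iii) serves to identify the individual eigenvectors.

#### 2.3.2 Convergence Rates under Conditional Sparsity

**Theorem 3.** *There is a constant $C_1=C_1(\kappa)$ for which the following holds. Suppose that Assumptions 1 and 3 hold and that*
$$
C_1\tau\le\omega\le1,\qquad s\,\omega^{-q}\le\frac{p}{432\kappa}. \tag{2.6}
$$
*Then, with probability at least $1-8e^{-x}$, for all $\rho$ in (2.4),*
$$
\|L_J-L\|_{\max}\le\omega,\qquad \|\widehat S-S\|_2+\|\widehat S^{-1}-S^{-1}\|_2\le Cs\omega^{1-q}, \tag{2.7}
$$
$$
\|(\widehat\Sigma_0^\rho)^{-1}-\Sigma_0^{-1}\|_2\le C\Big(s\omega^{1-q}+\min\Big\{1,\sqrt{\frac{\gamma}{1\vee\lambda}}\Big\}\Big), \tag{2.8}
$$
$$
\|\widehat\Sigma_0^\rho-\Sigma_0\|_{\Sigma_0}\le C\Big(\sqrt s\,\omega^{1-q/2}+\frac{\rho\gamma}{\sqrt p}\Big). \tag{2.9}
$$
*For $\rho=1/(1+\gamma)$, the last term in (2.9) can be dropped. If $\lambda\ge1$, then on the same event*
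$$
\|\widehat U\widehat U^T-UU^T\|_2\le C\big(\sqrt{\gamma/\lambda}+\min\{1,s\omega^{1-q}\}/\lambda\big). \tag{2.10}
$$

Whenever $s\tau^{-q}\le cp$, we can take $\omega=C_1\tau$. The estimator then uses none of $s$, $q$ and $\lambda$. For pervasive factors, the second term in (2.8) is absorbed by the first.

The sparsity condition in (2.6) is weaker than the condition $s\omega_n^{1-q}=o(1)$ of Ding and Zheng (2024). Theirs implies $s=o(\sqrt p)$. Condition (2.6) then holds with $\omega=C_1\tau+o(p^{-1/2})$, and with $\omega=C_1\tau$ if $q=0$.

For a concrete comparison, take pervasive factors, $q=0$, bounded $s$, $x=\log p$ and $\rho=1/(1+\gamma)$.

- When $n=p^2$, the precision matrix rate improves from $\sqrt{(\log p)/p}$ to $\sqrt{\log p}/p$.
- When $p=n^2$, the relative Frobenius bounds of Fan et al. (2013), Ding and Zheng (2024) and Xu et al. (2025) diverge. Ours is $\sqrt{(\log n)/n}$.

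Shrinkage is meant for these two losses. For individual entries one should use $\widehat\Sigma_0$.

When $\lambda=p^\alpha$ with $0<\alpha<1$, the first term in (2.10) is of order $p^{(1-\alpha)/2}/\sqrt n$. The corresponding term in Cen et al. (2026) is $p^{1-\alpha}/\sqrt n$. Their result, however, needs neither sparsity nor Assumption 3(a), and it tolerates anomalous observations.

**Theorem 4.** *In addition to the conditions of Theorem 3, let $(\xi_t)$ be i.i.d. with $E\xi_t^2\ge1/\kappa$ and $E\xi_t^{2+\varepsilon}\le\kappa$, where $0<\varepsilon\le2$. Let $x\le cn$, where $c$ may now depend on $\varepsilon$. With probability at least $1-9e^{-x}$, the bounds (2.8) and (2.9) hold for $(\widehat\Sigma^\rho,\Sigma)$ in place of $(\widehat\Sigma_0^\rho,\Sigma_0)$, with $C(x/n)^{\varepsilon/(2+\varepsilon)}$ added to their right-hand sides.*

#### 2.3.3 Minimax Lower Bounds

We call $\psi$ a *lower rate* for a loss over a class of models if, for every estimator, some model in the class makes the loss at least $c\psi$ with probability at least $1/7$.

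**Theorem 5.** *Fix $K\ge1$, $\kappa\ge8K$, $q\in[0,1)$ and $b\in(0,1/2)$. Let $n\ge2$, and let $p$ be large enough in terms of $K$ and $b$. Here $c$ depends only on $K$ and $b$.*

*(a) Suppose that $1\le\lambda\le p/(2K)$, $s\ge3$, $s\tau_0^{1-q}\le1/2$ and $s\tau_0^{-q}\le p^{1/2-b}$. Consider the Gaussian models that satisfy Assumption 3 with $\lambda_K(L)=\lambda$. Over this class, the following are lower rates:*

- *$s\tau_0^{1-q}$ for $S$ in spectral norm;*
- *$s\tau_0^{1-q}+\min\{1,\sqrt{p/(n\lambda)}\}$ for $\Sigma_0^{-1}$ in spectral norm;*
- *$\sqrt s\,\tau_0^{1-q/2}$ for $\Sigma_0$ in relative Frobenius norm.*

*(b) Suppose that $\log p\le n$. Over the Gaussian models that satisfy all the conditions of Theorem 2 with one factor, $\tau_0$, $n^{-1/2}$ and $\tau_0/\sqrt p$ are lower rates for the losses in (i), (ii) and (iii).*

*(c) Even when $\Sigma_0$ is known, $n^{-\varepsilon/(2+\varepsilon)}$ is a lower rate for both losses in Theorem 4, over the laws of $\xi_t$ allowed there.*

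The first prior in the proof of (a) is due to Cai and Zhou (2012). We give a direct computation that also covers $p\le n$. Part (c) adapts the two-point argument of Devroye et al. (2016). It shows that, for $\varepsilon<2$, the sub-Gaussian rate is in general out of reach for the covariance matrix, although it is attained for the scatter matrix.

## 3 Conclusion

Ridge self-normalization gives Gaussian deviation bounds for the scatter matrix, with no assumption on the tails. Combined with alternating thresholding and shrinkage, it gives minimax rates under conditional sparsity for weak as well as pervasive factors.

Our results are theoretical, and we report no numerical study. Differencing and sample splitting cost a constant factor, and the constants in Step IV are not optimized. We do not determine the minimax rates when $s\tau_0^{-q}$ is of order $\sqrt p$ or larger.

## 4 Proofs

### 4.1 Lemmas

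**Lemma 1** (Theorem 9 of Koltchinskii and Lounici, 2017). *Let $Y_1,\dots,Y_m$ be i.i.d. centered vectors with covariance matrix $V\ne0$, and suppose that $\|v^TY_1\|_{\psi_2}\le\beta\sqrt{v^TVv}$ for all $v$. For $x'\ge1$, with probability at least $1-e^{-x'}$,*
$$
\Big\|\frac1m\sum_tY_tY_t^T-V\Big\|_2\le C_\beta\|V\|_2\,\varphi\Big(\frac{r(V)+x'}m\Big).
$$

**Lemma 2** (Lemma 5.4 of Tu et al., 2016). *If $B_1,B_2\in\mathbb R^{p\times K}$ and $\sigma_K(B_2)>0$, there is an orthogonal matrix $O$ with*
$$
\|B_1O-B_2\|_F^2\le\frac{\|B_1B_1^T-B_2B_2^T\|_F^2}{2(\sqrt2-1)\sigma_K^2(B_2)}.
$$

**Lemma 3.** *Under Assumption 1, on a possibly enlarged probability space, $d_t=R_t\Sigma_0^{1/2}z_t$, where $R_t>0$ and the $z_t$ are i.i.d. $N(0,I)$.*

The next lemma is the standard thresholding bound (Bickel and Levina, 2008).

**Lemma 4.** *If $S$ satisfies Assumption 3(b) and $\|Y-S\|_{\max}\le\eta$, then*
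$$
\|\mathcal T_{2\eta}(Y)-S\|_\infty\le3s\eta^{1-q},\qquad \|\mathcal T_{2\eta}(Y)-S\|_F^2\le9ps\eta^{2-q}.
$$

The following lemma is related to the entrywise perturbation bounds of Netrapalli et al. (2014). It requires no eigenvalue gap and no lower bound on $\lambda$.

**Lemma 5.** *If $L$ satisfies Assumption 3(a) and $E$ is symmetric with $\|E\|_\infty\le\theta/2$, then $\|\mathcal H_\theta(L+E)-L\|_{\max}\le9\kappa\theta/p$.*

**Lemma 6** (Assouad). *Let $\iota$ be uniform on $\{0,1\}^r$. Suppose that for each $i$, given some variables independent of $\iota_i$, the laws of the data under $\iota_i=0$ and $\iota_i=1$ are within total variation distance $1/2$. Then every estimator of $\iota$ errs in at least $r/8$ coordinates with probability at least $1/7$.*

**Lemma 7.** *(i) Let $\Psi\succ0$, and let $f_\alpha$ be the centered Gaussian density with covariance matrix $\begin{pmatrix}1&\alpha^T\\ \alpha&\Psi\end{pmatrix}$. If $\alpha^T\Psi^{-1}\alpha<1$ and $\alpha'^T\Psi^{-1}\alpha'<1$, then $\int f_\alpha f_{\alpha'}/f_0=(1-\alpha^T\Psi^{-1}\alpha')^{-1}$.*

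*(ii) For unit vectors $u,u'$ and $\beta>0$, the Kullback–Leibler divergence between $N(0,I+\beta uu^T)$ and $N(0,I+\beta u'u'^T)$ is at most $\beta\|u-u'\|_2^2/2$.*

### 4.2 Proof of Proposition 1

Use Lemma 3, and put $N_{ti}=(\Sigma_0^{1/2}z_t)_i/\sqrt{\sigma_{ii}}\sim N(0,1)$. Then $\hat a_i=\Theta\sqrt{\sigma_{ii}}\,e^{h_i}$, where $\Theta$ does not depend on $i$ and
$$
h_i=\frac1m\sum_{t\le m}\big(\log|N_{ti}|-E\log|N_{ti}|\big).
$$
Hence $\widetilde\Sigma=p\check\Sigma/\operatorname{tr}\check\Sigma$, with $\check\Sigma_{ij}=\sqrt{\sigma_{ii}\sigma_{jj}}\,e^{h_i+h_j}\hat r_{ij}$.

Fix $i,j$, and write $h=h_i+h_j$. It is the mean of $m$ i.i.d. centered variables $Y_t$. Since $E|N_{ti}|^{\pm1/2}<\infty$, the Cauchy–Schwarz inequality gives $Ee^{|Y_t|/4}\le C$. Therefore $Ee^{vY_t}\le e^{Cv^2}$ for $|v|\le1/8$, and
$$
Ee^{v|h|}\le2e^{Cv^2/m}\qquad\text{for }0\le v\le m/8.
$$
Let $k=2x$, so that $2\le k\le m/16$. Taking $v=2k$ gives $\|e^{|h|}\|_{L_{2k}}\le C$. Taking $v=\sqrt{km}/8$ and using $|h|^{2k}\le(2k/v)^{2k}e^{v|h|}$ gives $\|h\|_{L_{2k}}\le C\zeta$. As $|e^h-1|\le|h|e^{|h|}$, we get $\|e^h-1\|_{L_k}\le C\zeta$.

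Let $r_{ij}=\sigma_{ij}/\sqrt{\sigma_{ii}\sigma_{jj}}$. Sheppard's formula states that $E\operatorname{sgn}(N_{ti}N_{tj})=(2/\pi)\arcsin r_{ij}$. Hoeffding's inequality and the Lipschitz property of the sine then give $\|\hat r_{ij}-r_{ij}\|_{L_k}\le C\zeta$. Since $|\hat r_{ij}|\le1$,
$$
\|\check\Sigma_{ij}-\sigma_{ij}\|_{L_k}\le C\zeta\sqrt{\sigma_{ii}\sigma_{jj}}.
$$
By Minkowski's inequality in $L_{k/2}$ and in $L_k$, both $\|\check\Sigma-\Sigma_0\|_F$ and $|\operatorname{tr}\check\Sigma-p|$ have $L_k$ norm at most $Cp\zeta$. By Markov's inequality, both are at most $eCp\zeta$ with probability at least $1-2e^{-x}$. The claim follows because $\|\Sigma_0\|_F\le p$ and $\zeta$ is small. ∎

### 4.3 Proof of Proposition 2

Put $\beta=p\zeta$. The matrix $\widetilde\Sigma_+$ is the Frobenius projection of $\widetilde\Sigma$ onto a convex cone containing $\Sigma_0$. On $\mathcal E_1$ we therefore have
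$$
\|A^{-1}-\Sigma_0\|_2\le C_0\beta,\qquad A^{-1}\succeq\beta I,
$$
for a constant $C_0$. Let $\nu_1\ge\dots\ge\nu_p$ be the eigenvalues of $M=\Sigma_0^{1/2}A\Sigma_0^{1/2}$. We use three facts.

- By Assumption 2, $\|M^{-1}-I\|_2\le C_0\kappa\beta$.
- Since $\Sigma_0\preceq A^{-1}+C_0\beta I\preceq(1+C_0)A^{-1}$, we have $\nu_1\le1+C_0$.
- Since $\operatorname{tr}\Sigma_0=p$, we have $\operatorname{tr}M=\operatorname{tr}(A\Sigma_0)\le p/\beta$.

They give
$$
\frac{\operatorname{tr}M}{p\nu_p}\le\min\Big\{1+C_0,\frac1\beta\Big\}(1+C_0\kappa\beta)\le C,\qquad
\frac{\nu_1-\nu_p}{\nu_p}=\nu_1\Big(\frac1{\nu_p}-\frac1{\nu_1}\Big)\le Cp\zeta. \tag{4.1}
$$

By Lemma 3, the vectors $\tilde w_t=\sqrt{p\nu_p}\,\Sigma_0^{-1/2}X_t$ are conditionally i.i.d. copies of
$$
\tilde w=\sqrt{p\nu_p}\;\frac{u}{\sqrt Q},\qquad Q=u^TMu\ge\nu_p,
$$
where $u$ is uniform on the sphere. Thus $\tilde w$ is symmetric, and $|v^T\tilde w|\le\sqrt p\,|v^Tu|$. For unit $v$, the right-hand side has $\psi_2$ norm bounded by an absolute constant.

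Work in an eigenbasis of $M$. By sign symmetry, $E(\tilde w\tilde w^T)$ is diagonal, with entries $D_i=p\nu_pE(u_i^2/Q)$. Fix $i\ne j$, and let $Q'$ be $Q$ with $u_i$ and $u_j$ exchanged. Then $E(u_j^2/Q)=E(u_i^2/Q')$, $Q'\ge\nu_p$, and $|Q-Q'|\le(\nu_1-\nu_p)(u_i^2+u_j^2)$. Since $E\{u_i^2(u_i^2+u_j^2)\}=4/(p(p+2))$, (4.1) gives
$$
|D_i-D_j|\le\frac{4(\nu_1-\nu_p)}{(p+2)\nu_p}\le C\zeta.
$$
By Jensen's inequality and (4.1), the average of the $D_i$ satisfies
$$
\bar D=\nu_pE(1/Q)\ge\frac{p\nu_p}{\operatorname{tr}M}\ge c.
$$
The vectors $w_t=\tilde w_t/\sqrt{\bar D}$ have the stated properties. ∎

### 4.4 Proof of Theorems 1 and 2

Condition as in Proposition 2. Put $W=m^{-1}\sum_tw_tw_t^T$ and $h=\operatorname{tr}(\Sigma_0W)/p$, so that
$$
\widehat\Sigma_0=\Sigma_0^{1/2}W\Sigma_0^{1/2}/h.
$$
Each $w_t^T\Sigma_0w_t/p$ is a convex combination of the variables $(\phi_k^Tw_t)^2$. It therefore has bounded sub-exponential norm and mean $1+O(\zeta)$. By Bernstein's inequality, $|h-1|\le C\zeta\le1/2$ with conditional probability at least $1-2e^{-x}$. Let $\mathcal E$ be the intersection of this event with $\mathcal E_1$.

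Let $F=G\Sigma_0^{1/2}$. The vectors $Fw_t$ have a covariance matrix $V'$ with $(1-C\zeta)V\preceq V'\preceq(1+C\zeta)V$ and $C\zeta\le1/2$. Hence $r(V')\le3r(V)$, and Lemma 1 applies with a constant depending only on $\kappa$. With conditional probability at least $1-e^{-x'}$,
$$
\|FWF^T-V\|_2\le C\|V\|_2\,\varphi\big((r(V)+x')/n\big).
$$
Here the bias $\|V'-V\|_2\le C\zeta\|V\|_2$ has been absorbed, using $x'\ge x$. On $\mathcal E$,
$$
\|FWF^T/h-V\|_2\le2\|FWF^T-V\|_2+2|h-1|\,\|V\|_2.
$$
This proves Theorem 1.

For Theorem 2(i), let $G$ have the two rows $e_i^T/\sqrt{\sigma_{ii}}$ and $e_j^T/\sqrt{\sigma_{jj}}$. Then $\|V\|_2\le2$ and $r(V)\le2$. Take $x'=x+2\log p$ and a union bound over $i,j$.

For (ii), take $G=I$ and $x'=x$. Since $r(\Sigma_0)\le\kappa$, we get $\|\widehat\Sigma_0-\Sigma_0\|_2\le Cp\zeta$, and Weyl's inequality gives the claim.

For (iii) we argue as in Ding and Zheng (2024). Write $\lambda_k$ and $\hat\lambda_k$ for the two eigenvalues, which both exceed $p/(2\kappa)$. The Davis–Kahan theorem gives $\|\hat\phi_k-\phi_k\|_2\le C\zeta$. Hence $\|\hat\phi_k/\hat\lambda_k-\phi_k/\lambda_k\|_2\le C\zeta/p$. Now
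$$
\hat\phi_k-\phi_k=\hat\lambda_k^{-1}(\widehat\Sigma_0-\Sigma_0)\hat\phi_k+\Sigma_0\big(\hat\phi_k/\hat\lambda_k-\phi_k/\lambda_k\big).
$$
Apply $\|Hv\|_{\max}\le\sqrt p\,\|H\|_{\max}\|v\|_2$ to each term and use (i). ∎

### 4.5 Proof of Theorem 3

Write $E=\widehat\Sigma_0-\Sigma_0$, $\Omega=\Sigma_0^{-1}$, and $L=BB^T$ with $B\in\mathbb R^{p\times K}$. Taking $C_1$ large makes $\tau$, and hence $\zeta$, as small as we need.

**The event.** Since $\sigma_{ii}\le2\kappa$, Theorem 2(i) gives, for large $C_1$,
$$
\|E\|_{\max}\le\omega/(144\kappa). \tag{4.2}
$$
Let $G_1=B^T\Omega$ and $G_2=S\Omega$, so that $BG_1+G_2=I$. With $\Delta_{ij}=G_iEG_j^T$,
$$
E=B\Delta_{11}B^T+B\Delta_{21}^T+\Delta_{21}B^T+\Delta_{22}. \tag{4.3}
$$
Because $BB^T\preceq\Sigma_0$ and $S\preceq\Sigma_0$, we have $G_1\Sigma_0G_1^T\preceq I_K$ and $G_2\Sigma_0G_2^T\preceq\kappa I_p$.

If $\|V\|_2\le\beta$ and $\operatorname{tr}V\le\beta k$, the threshold in (2.5) is at most $C\beta\varphi((k+x')/n)$. We apply this with $x'=x$ to three matrices: $G_1$, $G_2$, and $G_1$ stacked on $(\zeta/\sqrt\gamma)G_2$. For the third, $\|V\|_2\le1+\kappa$ and $\operatorname{tr}V\le K+\kappa x$, so its off-diagonal block $(\zeta/\sqrt\gamma)\Delta_{21}$ has norm at most $C\zeta$. Thus
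$$
\|\Delta_{11}\|_2\le C\zeta\le\tfrac12,\qquad\|\Delta_{21}\|_2\le C\sqrt\gamma,\qquad\|\Delta_{22}\|_2\le C\varphi(\gamma). \tag{4.4}
$$
The bounds (4.2) and (4.4) hold together with probability at least $1-8e^{-x}$. The rest of the proof is deterministic.

**Proof of (2.7).** We show by induction that $\|L_j-L\|_{\max}\le\eta_j/2$ for $j\le J$. For $j=0$ this holds because $\|L\|_{\max}\le\kappa\le\eta_0/2$.

Suppose that it holds for $j$. By (4.2), $\|\widehat\Sigma_0-L_j-S\|_{\max}\le\eta_j$, so Lemma 4 gives $\|S_j-S\|_\infty\le3s\eta_j^{1-q}$. Using $\eta_j\ge\omega$ and (2.6),
$$
\|\widehat\Sigma_0-S_j-L\|_\infty\le p\|E\|_{\max}+3s\omega^{-q}\eta_j\le\frac{p\eta_j}{72\kappa}=\frac{\theta_j}2.
$$
Lemma 5 now gives $\|L_{j+1}-L\|_{\max}\le\eta_j/4$, which completes the induction.

At $j=J$, Lemma 4 applies with $\eta=\omega$. Clipping is a Frobenius projection onto a convex set containing $S$. By Weyl's inequality, it moves each eigenvalue by at most $\|S_J-S\|_2$. Therefore
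$$
\delta:=\|\widehat S-S\|_2\le\min\{2\kappa,\,6s\omega^{1-q}\},\qquad\|\widehat S-S\|_F\le3\sqrt{ps}\,\omega^{1-q/2}. \tag{4.5}
$$
Finally, $\|\widehat S^{-1}-S^{-1}\|_2\le2\kappa^2\delta$.

**Proof of (2.9).** Put $R=I+\Delta_{11}$ and $\widetilde B=(B+\Delta_{21}R^{-1})R^{1/2}$. Completing the square in (4.3) gives
$$
\widehat\Sigma_0-\widehat S=\widetilde B\widetilde B^T+N,\qquad N=S-\widehat S+\Delta_{22}-\Delta_{21}R^{-1}\Delta_{21}^T.
$$
By (4.4), $\|N\|_2\le C(\delta+\varphi(\gamma))$. By Weyl's inequality, every eigenvalue discarded in forming $\widehat L$ is at most $\|N\|_2$ in absolute value. Hence
$$
\|\widehat L-\widetilde B\widetilde B^T\|_2\le2\|N\|_2\le C(\delta+\varphi(\gamma)). \tag{4.6}
$$
Also,
$$
\widetilde B\widetilde B^T-L=B\Delta_{11}B^T+B\Delta_{21}^T+\Delta_{21}B^T+\Delta_{21}R^{-1}\Delta_{21}^T.
$$
We have $\|\Omega^{1/2}B\|_2\le1$, $\|\Omega\|_2\le\kappa$, $\zeta\le\sqrt\gamma$ and $1-\rho\le\sqrt\gamma$. Writing $\rho\widehat L-L=\rho(\widehat L-L)-(1-\rho)L$, we obtain
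$$
\|\Omega^{1/2}(\rho\widehat L-L)\Omega^{1/2}\|_2\le C(\delta+\sqrt\gamma+\rho\gamma). \tag{4.7}
$$
This matrix has rank at most $2K$, and $\delta\le\|\widehat S-S\|_F$. Therefore
$$
\|\widehat\Sigma_0^\rho-\Sigma_0\|_{\Sigma_0}\le Cp^{-1/2}\big(\|\widehat S-S\|_F+\sqrt\gamma+\rho\gamma\big).
$$
Since $s\ge S_{11}^q\ge1/\kappa$, we have $\sqrt{\gamma/p}\le2\tau\le C\sqrt s\,\omega^{1-q/2}$. Together with (4.5), this proves (2.9). When $\rho=1/(1+\gamma)$, we have $\rho\gamma\le\sqrt\gamma$, so the last term is absorbed in the same way.

**Proof of (2.8) and (2.10).** Let $\widehat\Omega=(\widehat\Sigma_0^\rho)^{-1}$. Both $\widehat\Omega$ and $\Omega$ lie between $0$ and $2\kappa I$, so $\|\widehat\Omega-\Omega\|_2\le2\kappa$ always.

Suppose first that $\lambda<1$. If $\gamma>1$, this trivial bound suffices. If $\gamma\le1$, (4.7) gives
$$
\epsilon:=\|\Omega^{1/2}(\widehat\Sigma_0^\rho-\Sigma_0)\Omega^{1/2}\|_2\le C(\delta+\sqrt\gamma).
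$$
Then $\|\widehat\Omega-\Omega\|_2\le4\kappa\epsilon$, by a Neumann series if $\epsilon\le1/2$ and by the trivial bound otherwise.

Now let $\lambda\ge1$, and fix a small constant $c_0$. If $\gamma>c_0\lambda$ or $\delta>c_0\lambda$, both claims are trivial. Otherwise (4.4) gives $\sigma_K(\widetilde B)\ge\sqrt\lambda/2$. By Lemma 2 and (4.6), $\widehat L=\widehat B\widehat B^T$ for some $\widehat B\in\mathbb R^{p\times K}$ with $\|\widehat B-\widetilde B\|_2\le C(\delta+\varphi(\gamma))/\sqrt\lambda$.

Define $B'=\widehat BR^{-1/2}$ and $D=B'-B$. Since $D=\Delta_{21}R^{-1}+(\widehat B-\widetilde B)R^{-1/2}$,
$$
\|D\|_2\le C\big(\sqrt\gamma+\delta/\sqrt\lambda\big)\le\sqrt\lambda/2. \tag{4.8}
$$
In particular $\sigma_K(B')\ge\sqrt\lambda/2$, so $B'$ and $\widehat U$ have the same range. Hence $(I-\widehat U\widehat U^T)B=-(I-\widehat U\widehat U^T)D$, and
$$
\|\widehat U\widehat U^T-UU^T\|_2=\|(I-\widehat U\widehat U^T)U\|_2\le\|D\|_2/\sqrt\lambda.
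$$
This proves (2.10).

Put $T=\rho R$. Then $\widehat\Sigma_0^\rho=\widehat S+B'TB'^T$ and $\|I-T^{-1}\|_2\le C(\gamma+\zeta)$. With $H=B'^T\widehat S^{-1}B'$, direct multiplication shows that
$$
\widehat\Omega B'T=\widehat S^{-1}B'(T^{-1}+H)^{-1}.
$$
Since $H\preceq T^{-1}+H$ and $\lambda_K(H)\ge c\lambda$,
$$
\|\widehat\Omega B'T\|_2^2\le2\kappa\|(T^{-1}+H)^{-1}H(T^{-1}+H)^{-1}\|_2\le2\kappa\|(T^{-1}+H)^{-1}\|_2\le C/\lambda.
$$
The same argument gives $\|\Omega B\|_2^2\le C/\lambda$. Now substitute
$$
\widehat\Sigma_0^\rho-\Sigma_0=(\widehat S-S)+B'TD^T+DB^T+B'T(I-T^{-1})B^T
$$
into $\Omega-\widehat\Omega=\widehat\Omega(\widehat\Sigma_0^\rho-\Sigma_0)\Omega$. By (4.8),
$$
\|\widehat\Omega-\Omega\|_2\le C\Big(\delta+\frac{\|D\|_2}{\sqrt\lambda}+\frac{\gamma+\zeta}\lambda\Big)\le C\Big(\delta+\sqrt{\frac\gamma\lambda}\Big).
$$
With (4.5), this proves (2.8). ∎

### 4.6 Proof of Theorem 4

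Let $v=E\xi_t^2\in[1/\kappa,\kappa]$ and $\alpha=1+\varepsilon/2$. We have $E(u_t^T\Sigma_0u_t)=1$ and $E(u_t^T\Sigma_0u_t)^2\le3$. So the variables $\|d_t\|_2^2/(2p)$ are i.i.d., with mean $v$ and $\alpha$th moment at most $C$.

By the inequality of von Bahr and Esseen (1965), the mean of a block of size $k$ has centered $\alpha$th absolute moment at most $Ck^{1-\alpha}$. Here $k\asymp n/x$. Thus each block mean is within $C(x/n)^{\varepsilon/(2+\varepsilon)}$ of $v$ with probability at least $3/4$. By Hoeffding's inequality, the median $\hat v$ is within the same distance with probability at least $1-e^{-x}$. On this event $\hat v\in[v/2,2v]$. The claim follows from Theorem 3 and the inequalities
$$
\|\widehat\Sigma^\rho-\Sigma\|_\Sigma\le\frac{\hat v}v\|\widehat\Sigma_0^\rho-\Sigma_0\|_{\Sigma_0}+\Big|\frac{\hat v}v-1\Big|,\qquad
\|(\widehat\Sigma^\rho)^{-1}-\Sigma^{-1}\|_2\le\frac{\|\widehat\Omega-\Omega\|_2}{\hat v}+\kappa\Big|\frac1{\hat v}-\frac1v\Big|.\qquad∎
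$$

### 4.7 Proof of Theorem 5

We use finite families of models. Given an estimator, select the member of the family nearest to it. The distance from this member to the true one is at most twice the loss, so it suffices to bound that distance from below.

Let $\ell=\lfloor p/(4K)\rfloor\ge p/(8K)$. Choose disjoint sets $I_0,\dots,I_K$ of size $\ell$ among the first $p/2$ coordinates. Let $U$ have columns $1_{I_k}/\sqrt\ell$, $1\le k\le K$. Put $L=\lambda UU^T$ and $a=1-K\lambda/p\in[1/2,1]$.

**Part (a): the idiosyncratic terms.** Put
$$
r=\lfloor p/4\rfloor,\qquad\eta=\sqrt b\,\tau_0/2,\qquad k=\lfloor(s-1)\eta^{-q}/2\rfloor.
$$
The hypotheses give $k\ge1$, $k\asymp s\tau_0^{-q}$, $2k\eta\le1/2$ and $k^2\le p^{1-2b}/b$.

Let $Z$ be uniform on the $r\times r$ zero-one matrices with row sums $k$ and column sums at most $2k$. This set contains a circulant matrix, so it is not empty. Independently, let $\iota$ be uniform on $\{0,1\}^r$. Define
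$$
Q=\eta\operatorname{diag}(\iota)Z,\qquad W=\begin{pmatrix}0&Q\\Q^T&0\end{pmatrix},\qquad S=a\operatorname{diag}(I_{p-2r},\,I_{2r}+W).
$$
Then $\|W\|_\infty\le1/2$, $\sum_j|S_{ij}|^q\le1+2k\eta^q\le s$ and $\operatorname{tr}(L+S)=p$. So Assumption 3 holds. Only the last $2r$ coordinates carry information about $(\iota,Z)$.

Fix $i$, and condition on the other coordinates of $\iota$ and the other rows of $Z$. Those rows contain fewer than $rk$ ones, so fewer than $r/2$ columns are full. The support $\mathcal A$ of row $i$ of $Z$ is therefore a uniform $k$-subset of a set of $N\ge r/2$ columns.

Let $\Psi$ be $I+W$ with row and column $i$ deleted. It is symmetric, and $\|\Psi^{-1}\|_\infty\le2$. After rescaling, the data have density $f_0$ if $\iota_i=0$, and $f_\alpha$ with $\alpha=\eta1_{\mathcal A}$ if $\iota_i=1$. Let $\mathcal A'$ be an independent copy of $\mathcal A$, and put $Y=\eta^21_{\mathcal A}^T\Psi^{-1}1_{\mathcal A'}$. Then $|Y|\le2k\eta^2\le1/8$. By Lemma 7(i), the $\chi^2$ divergence of the mixture from the null satisfies
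$$
1+\chi^2=E(1-Y)^{-n}\le E\exp\Big(2n\eta^2\sum_{j\in\mathcal A}h_j\Big),\qquad h_j=|(\Psi^{-1}1_{\mathcal A'})_j|.
$$
Here $h_j\le2$ and $\sum_jh_j\le2k$.

For a convex function of the sum, sampling without replacement gives a smaller expectation than sampling with replacement (Hoeffding, 1963, Theorem 4). Also, by convexity, $e^{2n\eta^2h_j}\le1+h_je^{4n\eta^2}/2=1+h_jp^b/2$. Hence
$$
1+\chi^2\le(1+kp^b/N)^k\le\exp(k^2p^b/N)\le2
$$
for large $p$. The total variation distance is thus at most $1/2$, and Lemma 6 applies.

Suppose that two members of the family have labels $\iota,\iota'$ differing in at least $r/8$ coordinates. Applying $Q-Q'$ to the vector of ones gives $\|Q-Q'\|_2\ge k\eta/\sqrt8$. Counting entries gives $\|Q-Q'\|_F^2\ge k\eta^2r/8$. The matrix $\Sigma_0$ is block diagonal, and its last block has eigenvalues in $[1/4,3/2]$. So the spectral distances between the two matrices $S$, and between the two precision matrices, are at least $ck\eta$. Moreover, the relative Frobenius loss is at least $c/\sqrt p$ times the Frobenius loss on the last block. This yields the lower rates $k\eta\asymp s\tau_0^{1-q}$ and $\sqrt k\,\eta\asymp\sqrt s\,\tau_0^{1-q/2}$.

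**Part (a): the factor term.** Take $S=aI$. For $\iota\in\{0,1\}^{I_0}$, replace the first column of $U$ by
$$
u_\iota=\ell^{-1/2}\Big(\sqrt{1-h^2}\,1_{I_1}+h\sum_{j\in I_0}(2\iota_j-1)e_j\Big),\qquad h^2=\min\Big\{\frac12,\frac\ell{8n\lambda}\Big\}.
$$
Assumption 3 still holds. Apply Lemma 7(ii) with $\beta=\lambda/a\in[1,2\lambda]$. Changing one coordinate of $\iota$ gives a divergence of at most $4n\lambda h^2/\ell\le1/2$ between the samples. By Pinsker's inequality, Lemma 6 applies.

If $\iota$ and $\iota'$ differ in $H\ge\ell/8$ coordinates, then $u_\iota^Tu_{\iota'}=1-2h^2H/\ell\ge0$. The two precision matrices are then at spectral distance
$$
\frac{\beta}{a(1+\beta)}\sqrt{1-(u_\iota^Tu_{\iota'})^2}\ge\frac h4.
$$
This gives the lower rate $\min\{1,\sqrt{p/(n\lambda)}\}$. The larger of two lower rates is at least half their sum, which proves (a).

**Part (b).** Take $K=1$, and consider
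$$
\Sigma_0=\tfrac12I+\tfrac p2u_ju_j^T,\qquad u_j=\sqrt{(1-h^2)/\ell}\;1_{I_1}+he_j,\qquad j\in I_0,\qquad h^2=\frac{\log p}{4np}.
$$
By Lemma 7(ii), the pairwise divergences between the samples are at most $(\log p)/4$. By Fano's inequality, for large $p$, every test among these $\ell$ models errs with probability at least $1/2$ under one of them. For $j\ne j'$, we have $\|u_j\pm u_{j'}\|_{\max}\ge h$, and the scatter matrices differ by at least $cph/\sqrt\ell\ge c\tau_0$ in some entry. This gives the rates for (i) and (iii).

For (ii), consider $N(0,I+\beta uu^T)$, where $u$ has all entries $p^{-1/2}$ and $\beta\in\{p,\,p(1+n^{-1/2})\}$. The divergence between the two samples is at most $1/4$. The leading eigenvalues of the trace-normalized matrices are $p(1+\beta)/(p+\beta)$, and they differ by at least $p/(12\sqrt n)$. Le Cam's two-point bound gives the claim.

**Part (c).** In the first model, let $\xi_t=1$. In the second, let $\xi_t=n^{1/(2+\varepsilon)}$ with probability $1/(2n)$, and $\xi_t=1$ otherwise. Both have $E\xi_t^{2+\varepsilon}\le2$, and the two samples are within total variation distance $1/2$. The covariance matrices are $\Sigma_0$ and $v\Sigma_0$, where
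$$
cn^{-\varepsilon/(2+\varepsilon)}\le v-1\le\tfrac12.
$$
Since $\|\Sigma_0^{-1}\|_2\ge1$, they are separated by at least $c(v-1)$ in both losses. Le Cam's bound completes the proof. ∎

## Supplementary Material

**Proof of Lemma 3.** We have $d_t=\sqrt p\,\Sigma_0^{1/2}v_t$, where $v_t=\xi_{2t}u_{2t}-\xi_{2t-1}u_{2t-1}$. Given $(\xi_t)$, the $v_t$ are independent and rotation invariant. They are nonzero almost surely because $p\ge2$. Their directions are therefore i.i.d. uniform. Multiplying these directions by independent $\chi_p$ variables gives $(z_t)$. ∎

**Proof of Lemma 4.** If entry $(i,j)$ is kept, then $|S_{ij}|>\eta$ and the error is at most $\eta$. If it is removed, the error is $|S_{ij}|\le3\eta$. In both cases the error is at most $\min\{|S_{ij}|,3\eta\}$. For $k=1,2$, its $k$th power is thus at most $|S_{ij}|^q(3\eta)^{k-q}$. Summing gives both bounds. ∎

**Proof of Lemma 5.** Put $\beta=\sqrt{\kappa/p}$, $P=UU^T$ and $M=L+E$. Note that $\|E\|_2\le\|E\|_\infty\le\theta/2$. Let the diagonal matrix $\Lambda$ hold the eigenvalues of $M$ above $\theta$, let $V$ hold their eigenvectors, and put $\widehat P=VV^T$. If there are none, all terms below that contain $V$ are zero.

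Since $MV=V\Lambda$,
$$
F:=LV\Lambda^{-1}=V-EV\Lambda^{-1}.
$$
Hence $\|F\|_2\le3/2$. As $F=PF$, this gives $\|F\|_{2,\infty}\le3\beta/2$. The same identity yields $\|V\|_{2,\infty}\le3\beta/2+\|V\|_{2,\infty}/2$. Therefore
$$
\|V\|_{2,\infty}\le3\beta,\qquad\|EV\|_{2,\infty}\le3\beta\theta/2.
$$
Using $\widehat P=V\Lambda^{-1}V^TM$ and $L(I-P)=0$, we have $L\widehat P(I-P)=FV^TE(I-P)$. Consequently,
$$
\mathcal H_\theta(M)-L=E\widehat P-L(I-\widehat P)=EVV^T-PL(I-\widehat P)P+FV^TE(I-P).
$$
We bound the entries of the three terms on the right.

- The first is at most $(3\beta\theta/2)(3\beta)=9\beta^2\theta/2$.
- The discarded eigenvalues of $M$ lie in $[-\theta/2,\theta]$, so $\|L(I-\widehat P)\|_2\le3\theta/2$. The second is thus at most $3\beta^2\theta/2$.
- For each $j$, $\|V^TE(I-P)e_j\|_2\le3\beta\theta/2+\beta\theta/2$. The third is thus at most $3\beta^2\theta$.

The sum is $9\beta^2\theta$. ∎

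**Proof of Lemma 6.** Each coordinate is estimated wrongly with probability at least $1/4$. So the number $H$ of errors satisfies $r/4\le EH\le r/8+(7r/8)P(H\ge r/8)$. ∎

**Proof of Lemma 7.** (i) After whitening by $\operatorname{diag}(1,\Psi)$, the covariance matrices are $I+\Delta$ and $I+\Delta'$. Here $\Delta=e_1g^T+ge_1^T$, with $g=(0,\alpha^T\Psi^{-1/2})^T$, and $\Delta'$ is defined in the same way. Both have norm less than one, so the Gaussian integral converges. It equals $\det(I-\Delta\Delta')^{-1/2}$. The matrix $\Delta\Delta'=(g^Tg')e_1e_1^T+gg'^T$ has the eigenvalue $g^Tg'$ twice, and its other eigenvalues are zero.

(ii) The divergence equals $\beta^2\{1-(u^Tu')^2\}/\{2(1+\beta)\}$, and $1-(u^Tu')^2\le\|u-u'\|_2^2$. ∎

## References

Avella-Medina, M., Battey, H. S., Fan, J. and Li, Q. (2018). Robust estimation of high-dimensional covariance and precision matrices. *Biometrika* 105.

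Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* 36.

Blomqvist, N. (1950). On a measure of dependence between two random variables. *Ann. Math. Statist.* 21.

Cai, T. T. and Zhou, H. H. (2012). Optimal rates of convergence for sparse covariance matrix estimation. *Ann. Statist.* 40.

Cen, Z., Yan, H. and Cho, H. (2026). Divide-and-conquer is tail- and anomaly-robust: factor model estimation without moment constraints. arXiv:2611.10358.

Devroye, L., Lerasle, M., Lugosi, G. and Oliveira, R. I. (2016). Sub-Gaussian mean estimators. *Ann. Statist.* 44.

Ding, Y. and Zheng, X. (2024). Sub-Gaussian high-dimensional covariance matrix estimation under elliptical factor model with $2+\varepsilon$th moment. arXiv:2406.18347.

Donoho, D., Gavish, M. and Johnstone, I. (2018). Optimal shrinkage of eigenvalues in the spiked covariance model. *Ann. Statist.* 46.

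Dümbgen, L. (1998). On Tyler's M-functional of scatter in high dimension. *Ann. Inst. Statist. Math.* 50.

Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. *J. R. Stat. Soc. B* 75.

Fan, J., Liu, H. and Wang, W. (2018). Large covariance estimation through elliptical factor models. *Ann. Statist.* 46.

Goes, J., Lerman, G. and Nadler, B. (2020). Robust sparse covariance estimation by thresholding Tyler's M-estimator. *Ann. Statist.* 48.

Gonzalez, J. G., Paredes, J. L. and Arce, G. R. (2006). Zero-order statistics: a mathematical framework for the processing and characterization of very impulsive signals. *IEEE Trans. Signal Process.* 54.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* 23.

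Lau, L. C. and Ramachandran, A. (2025). Optimal bounds for Tyler's M-estimator for elliptical distributions. arXiv:2510.13751.

Netrapalli, P., Niranjan, U. N., Sanghavi, S., Anandkumar, A. and Jain, P. (2014). Non-convex robust PCA. *NIPS* 27.

Sun, Y., Babu, P. and Palomar, D. P. (2014). Regularized Tyler's scatter estimator: existence, uniqueness, and algorithms. *IEEE Trans. Signal Process.* 62.

Tu, S., Boczar, R., Simchowitz, M., Soltanolkotabi, M. and Recht, B. (2016). Low-rank solutions of linear matrix equations via Procrustes flow. *ICML* 33.

Tyler, D. E. (1987). A distribution-free M-estimator of multivariate scatter. *Ann. Statist.* 15.

von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. *Ann. Math. Statist.* 36.

Wang, W. and Fan, J. (2017). Asymptotics of empirical eigenstructure for high dimensional spiked covariance. *Ann. Statist.* 45.

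Xu, X., Ma, H., Wang, H. and Feng, L. (2025). High dimensional matrix estimation through elliptical factor models. arXiv:2512.19325.

Xu, X., Wen, M. and Feng, L. (2026). Two-sample tests for principal eigenvalues and eigenvectors in high-dimensional elliptical factor models. arXiv:2609.37906.

Zhang, A. R., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and applications. *Ann. Statist.* 50.
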